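\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{num}{}[section]
\newtheorem{remark}[num]{Remark}
\newtheorem{example}[num]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[num]{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[num]{Lemma}
\newtheorem{proposition}[num]{Proposition}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\tL}{\widetilde{\Lambda}}

\begin{document}

\title[Convergence of averaged products of projections]
{Exact geometric and combinatorial conditions for the convergence
of averaged products of projections in Banach spaces}
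\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Badea and Lyubich proved that the iterates of a convex combination of products
of norm one projections converge strongly in every uniformly convex or uniformly
smooth complex Banach space. They asked whether divergence can occur in a strictly
convex space. We replace their two geometric hypotheses by a weaker one, which is
necessary and sufficient for convergence in all spaces finitely representable in
the given space. We also assign an integer, the period, to each formal combination
of products. Convergence holds in all reflexive spaces exactly when the period is
$1$, as it is for every convex combination of projections. It holds in all
reflexive strictly convex spaces exactly when the period is not $0$. In
particular, the iterates of a product of two norm one projections can fail to
converge weakly for a locally uniformly convex, Fr\'echet smooth norm on $\ell^2$
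arbitrarily close to the usual one.
\end{abstract}

\maketitle

\section{Introduction and background}

\begin{num}
{\bf The subject of the paper.}
An \emph{orthoprojection} in a Banach space is a linear projection of norm at
most $1$. In Hilbert space the strong convergence of the iterates $T^n$ is due to
von Neumann \cite{vN} and Halperin \cite{Ha} when $T$ is a product of
orthoprojections, and to Lapidus \cite{Lap} when $T$ is a convex combination of
them. Bruck and Reich \cite{BR} and Reich \cite{Re} carried these results over to
uniformly convex spaces. The Main Theorem of Badea and Lyubich \cite{BL} covers
every \emph{averaged product}, that is, every convex combination of products of
orthoprojections. It gives strong convergence if the space is uniformly convex, or
uniformly smooth, or if it is reflexive and each projection $P$ involved satisfies
\begin{equation}
\label{D}\tag{D}
\|P-rI\|\le 1-r\quad\text{for some } r\in(0,1).
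\end{equation}
The same paper contains an example of divergence in $\ell^\infty_2$ and asks for
one in a strictly convex space.

Later work has mostly concerned the speed of convergence. Badea, Grivaux and
M\"uller \cite{BGM} proved a dichotomy between exponential and arbitrarily slow
convergence. Badea and Seifert \cite{BS} obtained rates under condition \eqref{D}
or for moduli of power type. Oppenheim \cite{Op} proved convergence in norm under
assumptions on the angles between the projections. Here we return to the
hypotheses of the convergence theorem itself. We weaken all three, show that the
new ones are exact, and answer the question of \cite{BL}.
\end{num}

\begin{num}
{\bf Spaces and polygons.}
All Banach spaces are complex and nonzero. We write $\T$ for the unit circle and
$\T_d=\{\ld\in\T:\ld^d=1\}$, so that $\T_0=\T$.

Let $m\ge1$ and $\ld\in\T$. An \emph{$(m,\ld)$-polygon} in $X$ is a tuple
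$(x_0,\dots,x_m)$ of vectors in the closed unit ball with $x_m=\ld x_0$. Its
\emph{defect} is
$$\max_{1\le j\le m}\Big(1-\frac{\|x_{j-1}+x_j\|}{2}\Big).$$
The defect is zero precisely when the broken line with these vertices lies on the
unit sphere. The \emph{modulus of twisting} $\tau_X(m,\ld)$ is the infimum of the
defects of all $(m,\ld)$-polygons. Put
\begin{align*}
\Lambda(X)&=\{\ld\in\T:\text{for some $m$ there is an $(m,\ld)$-polygon of defect }0\},\\
\tL(X)&=\{\ld\in\T:\tau_X(m,\ld)=0\text{ for some }m\}.
\end{align*}
Then $1\in\Lambda(X)\subset\tL(X)$, and in finite dimension the two sets coincide
by compactness. We call $X$ \emph{untwisted} if $\Lambda(X)=\{1\}$, and
\emph{uniformly untwisted} if $\tL(X)=\{1\}$. Thus the sphere of an untwisted space
may have flat pieces and corners, but no finite chain of segments on it joins a
vector to a different multiple of that vector. The polygon with vertices $(1,1)$,
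$(1,\ld)$, $(\ld,\ld)$ shows that $\Lambda(\ell^\infty_2)=\T$.

For a norm $q$ we write
$$\Delta_q(x,y)=2q(x)^2+2q(y)^2-q(x+y)^2,$$
and we note that $\Delta_q(x,y)\ge(q(x)-q(y))^2$. The norm is \emph{locally
uniformly convex} if $\Delta_q(x,y_n)\to0$ implies $y_n\to x$. Such a norm is
strictly convex. A norm whose dual norm is locally uniformly convex is Fr\'echet
smooth; see \cite[Chapter II]{DGZ}.
\end{num}

\begin{num}
\label{num:words}
{\bf Words and periods.}
Let $F$ be the monoid with generators $p_1,\dots,p_N$, relations $p_k^2=p_k$, and
unit $e$. Each $a\in F$ is represented by a unique \emph{reduced} word, one with no
two equal adjacent letters. Its length is denoted by $|a|$. We have
$|ab|\ge\max(|a|,|b|,|a|+|b|-1)$. Given projections $P_1,\dots,P_N$, let $P_a$ be
the product corresponding to $a$, with $P_e=I$. Every averaged product has the form
\begin{equation}
\label{eq:T}
T=\sum_{w\in W}\alpha_wP_w,\qquad \alpha_w>0,\quad\sum_{w\in W}\alpha_w=1,
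\end{equation}
where $W\subset F$ is finite and nonempty.

Let $W^n$ be the set of products of $n$ elements of $W$, with $W^0=\{e\}$. The set
$\{n-m:W^n\cap W^m\ne\emptyset\}$ contains $0$, is symmetric and is closed under
addition. Hence it equals $d\Z$ for a unique integer $d=d(W)\ge0$, which we call
the \emph{period} of $W$. Here are three examples.
\begin{itemize}
\item If $W$ contains $e$ or a single letter, then $W\cap W^2\neq\emptyset$, so
$d(W)=1$.
\item If $W$ contains all cyclic shifts of $p_1\cdots p_N$, then $d(W)=1$. To see
this, multiply $N+1$ shifts, starting with $p_1\cdots p_N$, so that each factor
begins with the last letter of the preceding one. The result is
$(p_1\cdots p_N)^N$.
\item If $|w|\ge2$, the powers of $w$ are distinct. Hence $d(\{w\})=0$ and
$d(\{w,w^{k+1}\})=k$ for $k\ge1$.
\end{itemize}
\end{num}

\begin{num}
{\bf Projections and the main result.}
We say that a contraction $A$ in $X$ is \emph{erasable} if, for all sequences
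$(x_k)$ and $(f_k)$ in the unit balls of $X$ and $X^*$,
\begin{equation}
\label{E}\tag{E}
f_k(Ax_k)\to1\quad\Longrightarrow\quad f_k(x_k)\to1 .
\end{equation}
All \eqref{D}-projections are erasable (Lemma \ref{lem:E}). They include the
hermitian projections; see \cite{BL}. Given $T$ as in \eqref{eq:T}, choose any set,
possibly empty, of letters $p_k$ whose projections are erasable, and delete these
letters from all words of $W$. We denote the resulting subset of $F$ by $W'$.

\begin{mainthm}
Let $P_1,\dots,P_N$ be orthoprojections in a complex Banach space $X$, and let $T$
be given by \eqref{eq:T}. The iterates $T^n$ converge strongly to the
orthoprojection onto $\Ker(I-T)$ along $\overline{\Ran(I-T)}$ in each of the
following cases:
\begin{itemize}
\item[(i)] $X$ is uniformly untwisted;
\item[(ii)] $X$ is reflexive and $d(W')=1$;
\item[(iii)] $X$ is reflexive and untwisted (for instance, reflexive and either
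strictly convex or smooth), and $d(W')\ne0$.
\end{itemize}
These conditions are exact in the following sense.
\begin{itemize}
\item[(i$'$)] If $X$ is not uniformly untwisted, then in some space finitely
representable in $X$ there is a product of rank one orthoprojections whose
iterates do not converge weakly. If $\dim X<\infty$, this happens in $X$ itself.
\item[(ii$'$)] For every $W$ with $d(W)\ne1$ there are orthoprojections in a
finite-dimensional space such that $T^n$ diverges for every choice of the weights.
\item[(iii$'$)] For every $W$ with $d(W)=0$ there are an equivalent norm on
$\ell^2$, locally uniformly convex together with its dual norm, and
orthoprojections for this norm such that, for every choice of the weights, $T^n$
does not converge weakly. For $T=P_1P_2$ and any $\ep>0$, the norm can be chosen
between $\|\cdot\|_2$ and $(1+\ep)\|\cdot\|_2$.
\end{itemize}
\end{mainthm}

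Case (i) contains the uniformly convex and the uniformly smooth spaces. It also
contains all subspaces and quotients of $Y\oplus_2Z$, where $Y$ is uniformly convex
and $Z$ is uniformly smooth, and all reflexive Orlicz spaces on $(0,\infty)$ with
the Luxemburg norm. Such spaces may be neither strictly convex nor smooth. For an
individual infinite-dimensional space we do not claim that (i) is necessary for
strong convergence. It is, however, equivalent to a uniform form of the relation
$\|T^n-T^{n+1}\|\to0$ in that space (Theorem \ref{thm:N}).

Case (ii) contains the third case of \cite{BL}, and allows one of the projections
there to be an arbitrary orthoprojection. With nothing erased, it shows that
\emph{the theorem of Lapidus and Reich holds in every reflexive space}. By
\ref{num:words}, convergence in every reflexive space also holds for the average
of the products of $P_1,\dots,P_N$ over all cyclic orders, or over all orders.

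Assertion (iii$'$) answers the question of \cite{BL}. Assertions (ii$'$) and
(iii$'$) also apply to $W'$, since one may take $P_k=I$ for the erased letters.
The description of $\Ker(I-T)$ in \cite[Section 4]{BL} uses no uniformity. Thus,
if $X$ is strictly convex, the range of the limit in (i)--(iii) is the
intersection of the ranges of the projections occurring in $T$.

Several ingredients have precedents. The reduction of convergence to the boundary
spectrum is the method of \cite{BL}. Curves on the sphere joining $x$ to $-x$ are
the subject of Sch\"affer's theory of girth \cite{Sch}, and $\tau_X(2,-1)>0$ is
James's uniform non-squareness \cite{Ja}. Condition \eqref{E} is an operator
analogue of the uacs property of Kadets, Shvidkoy, Sirotkin and Werner
\cite{KSSW}. The period is modelled on that of a Markov chain and on the zero-two
law \cite{OS}. The sources of the constructions are indicated in Section
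\ref{sec:div}.
\end{num}

\begin{num}
{\bf Plan of the paper.}
Section \ref{sec:mod} studies the modulus of twisting and gives examples. Section
\ref{sec:spec} locates the boundary spectrum of an averaged product in terms of
polygons and of the period. Section \ref{sec:div} prepares the examples of
divergence; its main point is a renorming theorem. These results are assembled in
Section \ref{sec:proof}. The Appendix gives the best general order of decay of
$\|T^n-T^{n+d}\|$ for a nonzero period $d$.
\end{num}

\section{The modulus of twisting}
\label{sec:mod}

\begin{num}
\label{num:basic}
{\bf Basic facts.}
Every vertex of a polygon of defect $\delta$ has norm at least $1-2\delta$.
Repeating a vertex, we get $\tau_X(m+1,\ld)\le2\tau_X(m,\ld)$. So if
$\tau_X(m,-1)>0$ for some $m\ge2$, then $\tau_X(2,-1)>0$. The latter says that
$\min(\|x+y\|,\|x-y\|)$ is bounded away from $2$ on the unit ball. By James's
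theorem \cite{Ja}, this implies that $X$ is reflexive. In particular,
\emph{uniformly untwisted spaces are reflexive}.

Let $X_{\mathcal U}$ be the ultrapower of $X$ along a free ultrafilter on the
positive integers. It is finitely representable in $X$. If $\tau_X(m,\ld)=0$, then
a sequence of polygons with defects tending to $0$ defines an $(m,\ld)$-polygon of
defect $0$ in $X_{\mathcal U}$. Hence $\tL(X)\subset\Lambda(X_{\mathcal U})$.

We shall often use the following elementary fact.
\begin{itemize}
\item[$(*)$] If a fixed convex combination, with positive weights, of sequences in
the closed unit disk tends to $\zeta\in\T$, then each of the sequences tends to
$\zeta$.
\end{itemize}
\end{num}

\begin{lemma}
\label{lem:ineq}
Let $1<p<\infty$. Then $\tau_X(m,\ld)>0$ if and only if there is $\theta\in(0,1)$
such that
\begin{equation}
\label{eq:ineq}
\sum_{j=1}^m\Big\|\frac{x_{j-1}+x_j}{2}\Big\|^p\le\theta\sum_{j=1}^m\|x_j\|^p
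\end{equation}
for all $x_0,\dots,x_m\in X$ with $x_m=\ld x_0$.
\end{lemma}

\begin{proof}
If \eqref{eq:ineq} holds, the defect $\delta$ of any $(m,\ld)$-polygon satisfies
$(1-\delta)^p\le\theta$.

Suppose that there is no such $\theta$. Since \eqref{eq:ineq} holds with
$\theta=1$, there is a sequence of tuples with $\sum_{j=1}^m\|x_j\|^p=m$ for which
the left-hand side tends to $m$. Along a subsequence, $\|x_j\|\to t_j$ and
$\|x_{j-1}+x_j\|/2\to s_j$, where $t_0=t_m$ and
$$s_j^p\le\Big(\frac{t_{j-1}+t_j}{2}\Big)^p\le\frac{t_{j-1}^p+t_j^p}{2}.$$
The sums over $j$ of the first and of the last terms both equal $m$. Therefore
$s_j=t_{j-1}=t_j=1$ for all $j$. Dividing each tuple by $\max_j\|x_j\|$ gives
polygons whose defects tend to $0$.
\end{proof}

\begin{proposition}
\label{prop:perm}
Fix $m$, $\ld$ and $1<p<\infty$. The class of spaces with $\tau_X(m,\ld)>0$ is
stable under finite representability, under the operations $X\oplus_pY$ and
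$L^p(\mu;X)$, and under quotients. It contains $X$ if and only if it contains
$X^*$.
\end{proposition}

\begin{proof}
Inequality \eqref{eq:ineq} involves finitely many vectors, and it can be summed or
integrated. This proves the first three stability properties.

Suppose that $\tau_X(m,\ld)=0$. Take a sequence of polygons $(x_0,\dots,x_m)$ with
defects tending to $0$; we suppress the index of the sequence. For $1\le j\le m$
choose $f_j$ in the unit ball of $X^*$ with $f_j(x_{j-1}+x_j)\to2$. By $(*)$,
\begin{equation}
\label{eq:sides}
f_j(x_{j-1})\to1,\qquad f_j(x_j)\to1 .
\end{equation}
Put $f_0=\ld f_m$. Then $f_0(x_0)=f_m(x_m)\to1$, so $(f_j+f_{j+1})(x_j)\to2$ for
$0\le j<m$. Thus $(f_m,\dots,f_0)$ are $(m,\ld)$-polygons in $X^*$ with defects
tending to $0$. The converse follows by exchanging the roles of vectors and
functionals. Finally, the dual of a quotient of $X$ is a subspace of $X^*$.
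\end{proof}

\begin{proposition}
\label{prop:classical}
Strictly convex spaces and smooth spaces are untwisted. Uniformly convex spaces and
uniformly smooth spaces are uniformly untwisted.
\end{proposition}

\begin{proof}
Consider a polygon of defect $0$. If $X$ is strictly convex, all its vertices
coincide. In any space, a norming functional of the midpoint of a side norms both
ends of that side. If $X$ is smooth, it follows that a single functional $f$
satisfies $f(x_j)=1$ for all $j$. In both cases $\ld=1$.

If $X$ is uniformly convex and the defects of a sequence of $(m,\ld)$-polygons tend
to $0$, then $\|x_0\|\to1$ and
$$|\ld-1|\,\|x_0\|\le\sum_{j=1}^m\|x_j-x_{j-1}\|\to0.$$
The uniformly smooth case follows by Proposition \ref{prop:perm}.
\end{proof}

The next class of examples requires neither strict convexity nor smoothness.

\begin{proposition}
\label{prop:lattice}
Let $X$ be a complex Banach lattice, and let $1<p\le q<\infty$. Suppose that
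\begin{equation}
\label{eq:pq}
(\|x\|^q+\|y\|^q)^{1/q}\le\|x+y\|\le(\|x\|^p+\|y\|^p)^{1/p}
\end{equation}
whenever $x$ and $y$ are disjoint. Then $X$ is uniformly untwisted.
\end{proposition}

\begin{proof}
The lattice $X_{\mathcal U}$ also satisfies \eqref{eq:pq}. Indeed, it suffices to
consider positive elements. If $(u_k)$ and $(v_k)$ represent disjoint positive
elements, with $u_k,v_k\ge0$, then so do the termwise disjoint sequences
$(u_k-u_k\wedge v_k)$ and $(v_k-u_k\wedge v_k)$. By \ref{num:basic}, it is
therefore enough to show that \eqref{eq:pq} implies $\Lambda(X)=\{1\}$.

Take an $(m,\ld)$-polygon of defect $0$. By the lower estimate, order bounded
disjoint sequences tend to zero, so the norm is order continuous. The closed ideal
generated by the vertices has a weak unit. By \cite[Theorem 1.b.14]{LT}, it can be
represented as an ideal of functions on a probability space which contains the
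bounded functions, and on which every bounded functional is integration against a
function. We work in this ideal.

Suppose that $\|x\|=\|f\|=\int fx=1$. Since $\int|fx|\le1$, we have $fx\ge0$ a.e.
The restriction of $x$ to $\{f\ne0\}$ has norm $1$, so the lower estimate gives
$x=0$ a.e.\ on $\{f=0\}$. If $y$ is disjoint from $x$, the upper estimate gives
$$\Big|1+t\int fy\Big|\le(1+|t|^p\|y\|^p)^{1/p}\qquad(t\in\C).$$
Letting $t\to0$, we find $\int fy=0$. Hence $f=0$ a.e.\ on $\{x=0\}$. Altogether,
$\sgn x=\sgn\bar f$ a.e., where $\sgn z=z/|z|$ and $\sgn0=0$.

Consecutive vertices of the polygon have a common norming functional, and so they
have the same sign. Thus $\sgn x_0=\sgn x_m=\ld\sgn x_0$, and $\ld=1$.
\end{proof}

\begin{example}
Let $\varphi$ be a Young function such that $\varphi(t)/t^p$ is nondecreasing and
$\varphi(t)/t^q$ is nonincreasing, where $1<p\le q<\infty$. The existence of such
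$p$ and $q$ amounts to the $\Delta_2$-condition for $\varphi$ and for its
conjugate, that is, to the reflexivity of $L^\varphi(0,\infty)$. For the Luxemburg
norm we have
$$\|x\|^q\le\int\varphi(|x|)\le\|x\|^p\qquad(\|x\|\le1).$$
Adding these inequalities for disjoint $x,y$ with $\|x+y\|=1$ gives \eqref{eq:pq}.
So $L^\varphi$ is uniformly untwisted, even if the graph of $\varphi$ consists of
line segments.
\end{example}

\section{Spectral properties of averaged products}
\label{sec:spec}

In this section the Banach space $X$ is arbitrary.

\begin{lemma}
\label{lem:E}
Every operator satisfying \eqref{D} is erasable. Let $A$ be erasable, let $B$ and
$C$ be contractions, and let $\|x_k\|\le1$ and $\|f_k\|\le1$. If
$f_k(BACx_k)\to\zeta\in\T$, then $f_k(BCx_k)\to\zeta$.
\end{lemma}

\begin{proof}
An operator satisfying \eqref{D} has the form $rI+(1-r)R$ with $\|R\|\le1$, so
$(*)$ gives \eqref{E}. For the second assertion, apply \eqref{E} to the vectors
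$Cx_k$ and the functionals $\bar\zeta B^*f_k$.
\end{proof}

\begin{theorem}
\label{thm:spec}
Let $T$ be the averaged product \eqref{eq:T}, and let $d=d(W')$. Then
$$\sigma(T)\cap\T\subset\tL(X)\cap\T_d,$$
and every unimodular eigenvalue of $T$ belongs to $\Lambda(X)\cap\T_d$. If $T$ is a
product of $m$ orthoprojections, then $\tau_X(m,\ld)=0$ for all
$\ld\in\sigma(T)\cap\T$.
\end{theorem}

\begin{proof}
A point $\ld\in\sigma(T)\cap\T$ lies on the boundary of $\sigma(T)$. So there are
unit vectors $x_k$ with $Tx_k-\ld x_k\to0$. Choose $f_k$ with
$\|f_k\|=f_k(x_k)=1$. For each $n\ge0$ we have $f_k(T^nx_k)\to\ld^n$. Moreover,
$T^n$ is a convex combination, with positive weights, of the operators $P_s$,
$s\in W^n$. By $(*)$,
\begin{equation}
\label{eq:char}
f_k(P_sx_k)\to\ld^n\qquad(s\in W^n).
\end{equation}
Lemma \ref{lem:E} allows us to delete the erasable factors one at a time. Hence
\eqref{eq:char} also holds for $s\in(W')^n$. Taking $s\in(W')^n\cap(W')^{n+d}$ for
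a suitable $n$, we obtain $\ld^d=1$.

Now fix $w=p_{i_m}\cdots p_{i_1}\in W$. For each $k$ put $y_0=x_k$ and
$y_j=P_{i_j}y_{j-1}$, $1\le j\le m$. Since $P_{i_j}(y_{j-1}+y_j)=2y_j$, we have
$$\frac{\|y_{j-1}+y_j\|}{2}\ge\|y_j\|\ge\|y_m\|\ge|f_k(P_wx_k)|\to1 .$$
Also $\|y_m+\ld x_k\|\ge|f_k(P_wx_k)+\ld|\to2$. So the defects of the polygons
$(y_0,\dots,y_m,\ld y_0)$ tend to $0$, and $\ld\in\tL(X)$.

If $\ld$ is an eigenvalue, we can take $x_k$ and $f_k$ independent of $k$, and then
the defect is $0$. If $T=P_w$, then $y_m-\ld y_0\to0$, and we can use the shorter
polygons $(y_0,\dots,y_{m-1},\ld y_0)$.
\end{proof}

Conversely, polygons give rise to products of projections.

\begin{proposition}
\label{prop:conv}
If $X$ contains an $(m,\ld)$-polygon of defect $0$, then $\ld$ is an eigenvalue of
a product of $m$ rank one orthoprojections in $X$. If $\tau_X(m,\ld)=0$, then there
are such products $T_k$ and vectors $z_k$ with $\|z_k\|\to1$ and
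$T_kz_k-\ld z_k\to0$.
\end{proposition}

\begin{proof}
In the first case choose $f_j$ of norm $1$ with $f_j(x_{j-1})=f_j(x_j)=1$, and put
$P_jx=f_j(x)x_j$. These are orthoprojections, and $P_jx_{j-1}=x_j$. Hence
$P_m\cdots P_1x_0=\ld x_0$.

In the second case take polygons and functionals as in \eqref{eq:sides}. Since
$f_j(x_j)\to1$, the Bishop--Phelps--Bollob\'as theorem \cite{Bo} provides unit
vectors $y_j$ and unit functionals $g_j$ with
$$g_j(y_j)=1,\qquad\|y_j-x_j\|\to0,\qquad\|g_j-f_j\|\to0 .$$
The orthoprojections $P_jx=g_j(x)y_j$ satisfy $P_jx_{j-1}-x_j\to0$. Therefore
$P_m\cdots P_1x_0-\ld x_0\to0$, while $\|x_0\|\to1$.
\end{proof}

\section{Construction of divergent products}
\label{sec:div}

We first build bounded, non-orthogonal projections in a Hilbert space for which
$T^n$ reproduces the powers of a prescribed unitary operator. We then choose that
operator and change the norm. The first step adapts a familiar idea from automata
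theory, the decomposition of a rational function into sequential ones \cite{EM}.

\begin{lemma}
\label{lem:model}
Let $d=d(W)\ne1$ and $L=\max_{w\in W}|w|$. There is an integer $\kappa$, depending
only on $W\subset F$, with the following property. For every unitary operator $U$
in a Hilbert space $H$ with $U^d=I$, there are a closed subspace
$X\subset H^\kappa$, projections $P_1,\dots,P_N$ in $X$, and bounded operators
$B:H\to X$ and $\Gamma:X\to H$ such that:
\begin{itemize}
\item[(a)] each $P_a$ is the restriction to $X$ of a $\kappa\times\kappa$ operator
matrix whose nonzero entries are powers $U^i$ with $i\ge|a|/L-1$; in particular,
$\|P_a\|\le\kappa$;
\item[(b)] $\Gamma P_sB=U^n$ for all $s\in W^n$; hence $\Gamma T^nB=U^n$ for all
$n\ge0$ and all weights in \eqref{eq:T}.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W^*=\bigcup_{n\ge0}W^n$. For $s\in W^n$ put $\Phi(s)=U^n$. This is well
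defined on $W^*$ because $U^d=I$. Let $\mathcal A$ be the finite set
$\{u\in F:|u|\le L\}$. We claim that, for $a,s\in F$,
\begin{equation}
\label{eq:cut}
as\in W^*\iff a\in W^*u\ \text{ and }\ us\in W^*\ \text{ for some }u\in\mathcal A .
\end{equation}
The implication from right to left is clear. For the converse, take $u=e$ if $a=e$.
Otherwise let $p$ be the last letter of $a$, and let $as=w_1\cdots w_n$ with
$w_i\in W$. Write the reduced words $w_1,\dots,w_n$ one after another. Collapsing
each maximal run of equal letters in this string gives the reduced form of $as$.
Choose an occurrence of $p$ in run number $|a|$. The part of the string ending with
this occurrence represents $a$, and the part beginning with it represents $ps$. The
occurrence lies in some $w_k$; write $w_k=uv$, where $u$ ends with it. Then
$a=w_1\cdots w_{k-1}u$. Since $up=u$, we also have
$$us=ups=upvw_{k+1}\cdots w_n=w_k\cdots w_n .$$
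This proves \eqref{eq:cut}.

For $a,s\in F$ and $V\subset\mathcal A$ put
$$V(s)=\{u\in\mathcal A:us\in W^*\},\qquad
a\circ V=\{u'\in\mathcal A:u'a\in W^*V\}.$$
Applying \eqref{eq:cut} to the pairs $(u'a,s)$ gives $V(as)=a\circ V(s)$.

We index the coordinates of $H^\kappa$ by the pairs $(V,u)$ with
$u\in V\subset\mathcal A$; this defines $\kappa$. Let $\beta(s):H\to H^\kappa$ be
the operator whose $(V,u)$-component is $\Phi(us)$ if $V=V(s)$, and is $0$
otherwise.

Define a matrix $M(a)$ as follows. For each row index $(V',u')$ and each $V$ with
$a\circ V=V'$, choose one $u\in V$ and one $i\ge0$ such that $u'a\in W^iu$. Put
$U^i$ in row $(V',u')$ and column $(V,u)$. All other entries are zero. The
exponents satisfy $|a|\le|u'a|\le(i+1)L$.

The $(V',u')$-component of $M(a)\beta(s)$ vanishes unless
$V'=a\circ V(s)=V(as)$. In that case it equals $U^i\Phi(us)=\Phi(u'as)$, where $u$
and $i$ are those chosen for $V=V(s)$. Thus
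$$M(a)\beta(s)=\beta(as)\qquad(a,s\in F).$$
Let $X$ be the closed linear span of the ranges of all $\beta(s)$. The last
identity shows that $X$ is invariant under every $M(a)$, and that
$a\mapsto M(a)|X$ is a unital representation of $F$. So the operators
$P_k=M(p_k)|X$ are projections and satisfy (a). Let $B=\beta(e)$, and let $\Gamma$
be the sum of the coordinates with indices of the form $(V,e)$. If $s\in W^n$, then
$e\in V(s)$ and $\Gamma P_sB=\Gamma\beta(s)=\Phi(s)=U^n$.
\end{proof}

We need a unitary operator whose powers have small weak cluster points, not all of
them zero. A classical type of singular measure, an infinite convolution of
Bernoulli type, provides one.

\begin{lemma}
\label{lem:U}
For every $\eta\in(0,1)$ there is a unitary operator $U$ in a separable
infinite-dimensional Hilbert space $H$ such that $\|U-I\|\le\eta$,
\begin{equation}
\label{eq:U}
\limsup_{n\to\infty}|\langle U^ng,h\rangle|\le\eta\|g\|\|h\|\qquad(g,h\in H),
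\end{equation}
and the sequence $(U^ng_0)$ does not converge weakly for some $g_0\in H$.
\end{lemma}

\begin{proof}
Choose positive integers $l$ and $J$ with $3^{-l/2}\le\eta$ and
$2\pi l2^{-J}\le\eta$. Let $\xi_j$, $j>J$, be independent binomial variables with
parameters $l$ and $1/3$, realized as the coordinates of a product space $\Omega$.
Let $U$ be multiplication by $\exp(2\pi i\sum_{j>J}2^{-j}\xi_j)$ in
$H=L^2(\Omega)$. Then $\|U-I\|\le\eta$. The function
$$\chi(t)=\mathbb E\exp(2\pi it\xi_j)=\Big(\frac{2+\exp(2\pi it)}{3}\Big)^l$$
has no real zeros, and $|\chi(t)|\le3^{-l/2}\le\eta$ for $1/3\le t\le2/3$.

For $n\ge1$ choose $j=j(n)$ with $1/3\le n2^{-j}<2/3$. Then $j(n)\to\infty$. If $g$
and $h$ depend on finitely many coordinates, then for large $n$ they do not depend
on $\xi_{j(n)}$. Integrating first in this variable gives
$|\langle U^ng,h\rangle|\le\eta\|g\|\|h\|$. Now \eqref{eq:U} follows by density.

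Let $g_0$ be the constant function $1$. For $k\ge J$,
$$\langle U^{2^k}g_0,g_0\rangle=\prod_{j\ge1}\chi(2^{-j}).$$
This product is nonzero, since $\sum_j|1-\chi(2^{-j})|<\infty$. A weak limit $h$ of
$U^ng_0$ would therefore be nonzero. It would also satisfy $Uh=h$, which
contradicts \eqref{eq:U}.
\end{proof}

Invariant locally uniformly convex norms for bounded \emph{groups} of operators
were obtained by Lancien \cite{Lan} and by Ferenczi and Rosendal \cite{FR}. For a
bounded semigroup generated by projections such a norm need not exist, as the
divergence in $\ell^\infty_2$ shows. The next theorem gives a sufficient condition.
The last step of its proof is the category argument of Fabian, Zaj\'{\i}\v{c}ek and
Zizler \cite{FZZ}, which was used for groups in \cite{FR}.

\begin{theorem}
\label{thm:renorm}
Let $P_1,\dots,P_N$, $N\ge2$, be projections in a separable Hilbert space $X$.
Suppose that $M=\sup_{a\in F}\|P_a\|<\infty$ and that
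\begin{equation}
\label{eq:escape}
\limsup_{|a|\to\infty}|\langle P_ax,x\rangle|<\|x\|^2\qquad(x\ne0).
\end{equation}
Then for every $M'>M$ there is a norm $q$ with $\|x\|\le q(x)\le M'\|x\|$ such that
all $P_k$ are orthoprojections for $q$, and both $q$ and its dual norm are locally
uniformly convex.
\end{theorem}

\begin{proof}
Call an equivalent norm \emph{admissible} if it makes all $P_k$ contractions. The
norm $\nu(x)=\sup_a\|P_ax\|$ is admissible, and $\|x\|\le\nu(x)\le M\|x\|$. Let
$B_\nu$ be its closed unit ball. We shall use the following fact. If $D$ is weakly
compact and absolutely convex, then the closed absolutely convex hull of
$\{y\}\cup D$ is
\begin{equation}
\label{eq:hull}
\{cy+(1-|c|)v:\ |c|\le1,\ v\in D\}.
\end{equation}

\emph{Step 1: an auxiliary norm $\rho$.}
Let $K(x)$ be the closed absolutely convex hull of $\{P_ax:a\in F\}$. This set is
weakly compact, contains $x$ and is invariant under all $P_k$. Moreover,
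$K(z)\subset K(x)+\nu(z-x)B_\nu$. Fix a dense sequence $(z_i)$ in $X$. For
$i,j\ge1$ let $q_{ij}$ be the Minkowski functional of $K(z_i)+j^{-1}B_\nu$. It is
an admissible norm, and $q_{ij}\le j\nu$. Hence
$$\rho(x)^2=\sum_{i,j\ge1}2^{-i-j}j^{-2}q_{ij}(x)^2$$
defines an admissible norm. We claim that
\begin{equation}
\label{eq:detect}
q_{ij}(y_n)\to q_{ij}(x)\ \text{ for all }i,j
\quad\Longrightarrow\quad\dist(y_n,K(x))\to0 .
\end{equation}
Given $j$, choose $i$ with $\nu(x-z_i)\le1/j$. Then $q_{ij}(x)\le1$. So the
distance from $y_n$ to the bounded set $K(z_i)+j^{-1}B_\nu$ tends to $0$. This set
is contained in $K(x)+2j^{-1}B_\nu$. As $j$ is arbitrary, \eqref{eq:detect}
follows.

\emph{Step 2: if $\rho(P_kx)=\rho(x)$, then $P_kx=x$.}
Put $y=P_kx$. Since all $q_{ij}$ are admissible, the assumption gives
$q_{ij}(y)=q_{ij}(x)$ for all $i,j$. By \eqref{eq:detect}, applied at $y$ to the
constant sequence $x$, we have $x\in K(y)$.

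For $n\ge1$ let $D_n$ be the closed absolutely convex hull of
$$\{P_ax:\ a\text{ ends with }p_k,\ |a|\ge n\}.$$
These sets decrease, and each is invariant under all $P_b$. Also $D_1=K(y)$, and
$D_1$ is the closed absolutely convex hull of $\{y\}\cup D_2$. By \eqref{eq:hull},
$x=cy+(1-|c|)v$ with $|c|\le1$ and $v\in D_2$. If $|c|=1$, then $x\in\Ran P_k$, as
required.

Let $|c|<1$. Applying $P_k$ gives $(1-c)y=(1-|c|)P_kv$. Since $|1-c|\ge1-|c|>0$, it
follows that $y\in D_2$. If $b$ ends with $p_k$ and $|b|\ge n$, then
$$P_bx=P_by\in P_bD_2\subset D_{n+1},$$
because $|ba|\ge|b|+1$ whenever $|a|\ge2$. Thus $D_n=D_{n+1}$ for all $n$, and $x$
belongs to every $D_n$. Consequently
$\|x\|^2\le\sup_{|a|\ge n}|\langle P_ax,x\rangle|$ for every $n$. By
\eqref{eq:escape}, $x=0$, and again $P_kx=x$.

\emph{Step 3: $\rho$ is locally uniformly convex.}
Let $\Delta_\rho(x,y_n)\to0$. The case $x=0$ is trivial, so assume $\rho(x)=1$.
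Then $\rho(y_n)\to1$ and $\rho(x+y_n)\to2$. Also $\Delta_{q_{ij}}(x,y_n)\to0$ for
all $i,j$, and so $\dist(y_n,K(x))\to0$ by \eqref{eq:detect}.

Let $\theta$ be the largest of the numbers $\rho(P_kx)$ with $P_kx\ne x$, and let
$\theta=0$ if there are none. By Step 2, $\theta<1$. For every $a\in F$, either
$P_ax=x$ or $\rho(P_ax)\le\theta$: consider the first factor, from the right, that
moves $x$. By \eqref{eq:hull} we can therefore write
$$y_n=c_nx+(1-|c_n|)v_n+o(1),\qquad|c_n|\le1,\quad\rho(v_n)\le\theta .$$
From $\rho(y_n)\to1$ we get $|c_n|\to1$, so that $y_n-c_nx\to0$. From
$\rho(x+y_n)\to2$ we then get $|1+c_n|\to2$. Hence $c_n\to1$ and $y_n\to x$.

\emph{Step 4: the category argument.}
The set $\mathcal N$ of admissible norms is complete for the metric
$\sup_{x\ne0}|\log(q(x)/q'(x))|$. Let $G_k$ consist of those $q\in\mathcal N$ for
which there are $q'\in\mathcal N$ and $j\ge k$ with
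$$\sup_{\rho(x)\le1}\big|q(x)^2-q'(x)^2-j^{-1}\rho(x)^2\big|<j^{-2}.$$
This set is open. It is dense because $(q'^2+j^{-1}\rho^2)^{1/2}\to q'$ as
$j\to\infty$.

Let $q\in\bigcap_kG_k$ and $\Delta_q(x,y_n)\to0$. Then $\rho(x)$ and all
$\rho(y_n)$ are bounded by some $R$. Since $\Delta_{q'}\ge0$, there are arbitrarily
large $j$ such that
$$\Delta_\rho(x,y_n)\le j\Delta_q(x,y_n)+8R^2/j\quad\text{for all }n.$$
So $\Delta_\rho(x,y_n)\to0$, and $y_n\to x$. Thus the locally uniformly convex
norms form a residual subset of $\mathcal N$.

The Hilbert space adjoints $P_k^*$ also satisfy the hypotheses of the theorem,
since taking adjoints only reverses words. Passing to the dual norm is an isometry
of $\mathcal N$ onto the space of norms admissible for the $P_k^*$. Hence the norms
with locally uniformly convex dual are residual in $\mathcal N$ as well. By Baire's
theorem there are norms with both properties arbitrarily close to $\nu$. A suitable
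multiple of such a norm satisfies the required inequalities.
\end{proof}

\section{Proof of the Main Theorem}
\label{sec:proof}

We use the discrete form \cite[Theorem 5.1]{AB} of the stability theorem of Arendt
and Batty and of Lyubich and V\~u \cite{LV}: \emph{if $S$ is power bounded,
$\sigma(S)\cap\T$ is at most countable, and $S^*$ has no unimodular eigenvalues,
then $S^n\to0$ strongly.} The three cases of convergence are instances of one
statement.

\begin{theorem}
\label{thm:general}
Let $T$ be the averaged product \eqref{eq:T} in a reflexive space $X$, and let
$d=d(W')$. Suppose that $\tL(X)\cap\T_d$ is at most countable and that
$\Lambda(X)\cap\T_d=\{1\}$. Then $T^n$ converges strongly to the orthoprojection
onto $\Ker(I-T)$ along $\overline{\Ran(I-T)}$.
\end{theorem}

\begin{proof}
Put $Z=\overline{\Ran(I-T)}$. The mean ergodic theorem gives
$X=\Ker(I-T)\oplus Z$. Let $S=T|Z$, so that $\sigma(S)\subset\sigma(T)$. By Theorem
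\ref{thm:spec}, the set $\sigma(S)\cap\T$ is at most countable and $S$ has no
unimodular eigenvalues. For $\ld\in\T$, the mean ergodic theorem applied to
$\bar\ld S$ shows that $\ld I-S$ has dense range. So $S^*$ has no unimodular
eigenvalues either, and $S^n\to0$ strongly. The limit of $T^n$ is thus the stated
projection. Its norm is at most $1$ because $\|T\|\le1$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
(i)--(iii). In case (i) the space is reflexive by \ref{num:basic}, and
$\tL(X)=\{1\}$. In case (ii) we have $\T_d=\{1\}$. In case (iii) the set $\T_d$ is
finite and $\Lambda(X)=\{1\}$; strictly convex and smooth spaces are covered by
Proposition \ref{prop:classical}. So Theorem \ref{thm:general} applies in each
case.

(i$'$). Let $\ld\in\tL(X)$, $\ld\ne1$. Then $\ld\in\Lambda(X_{\mathcal U})$, and
$\ld\in\Lambda(X)$ if $\dim X<\infty$. By Proposition \ref{prop:conv}, $\ld$ is an
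eigenvalue of a product of rank one orthoprojections in the corresponding space.
The orbit of an eigenvector does not converge weakly.

(ii$'$). Choose $\ld\in\T_{d(W)}$ with $\ld\ne1$, and apply Lemma \ref{lem:model}
with $H=\C$ and $U=\ld$. The space $X$ is finite-dimensional, and the $P_k$ are
orthoprojections for the norm $\sup_a\|P_ax\|$. Since $\Gamma T^nB=\ld^n$, the
iterates diverge.

(iii$'$). Take $U$ from Lemma \ref{lem:U} with $\eta<1/\kappa$, and apply Lemma
\ref{lem:model}. The condition $U^d=I$ is void, since $d=0$. The Hilbert space $X$
is separable, and it is infinite-dimensional because $\Gamma B=I$. For
$x=(x_\iota)\in X\subset H^\kappa$, Lemma \ref{lem:model}(a) and \eqref{eq:U} give
$$\limsup_{|a|\to\infty}|\langle P_ax,x\rangle|
\le\eta\Big(\sum_\iota\|x_\iota\|\Big)^2\le\eta\kappa\|x\|^2 .$$
Theorem \ref{thm:renorm} now supplies the norm. Since $\Gamma T^nBg_0=U^ng_0$, the
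orbit of $Bg_0$ does not converge weakly.

It remains to treat $T=P_1P_2$ with a nearly Hilbertian norm. Take $U$ from Lemma
\ref{lem:U} with $\eta<\min(\ep,1/2)$, and let $X=H\oplus_2H$. Define $J_k:H\to X$
and $R_k:X\to H$ by
\begin{align*}
J_1u&=(u,0),& R_1(u,v)&=u+\eta^{-1/2}(U-I)v,\\
J_2u&=(u,\eta^{1/2}u),& R_2(u,v)&=u .
\end{align*}
All four operators have norm at most $(1+\eta)^{1/2}$, and
$$R_1J_1=R_2J_2=R_2J_1=I,\qquad R_1J_2=U .$$
Hence $P_k=J_kR_k$ are projections. For $a\ne e$ we have $P_a=J_kU^iR_l$, where
$p_k$ and $p_l$ are the first and last letters of $a$, and $i\ge|a|/2-1$.
Consequently $\sup_a\|P_a\|\le1+\eta<1+\ep$, and
$$\limsup_{|a|\to\infty}|\langle P_ax,x\rangle|\le\eta(1+\eta)\|x\|^2
\le\tfrac34\|x\|^2 .$$
Apply Theorem \ref{thm:renorm} with $M'=1+\ep$. Finally,
$R_1(P_1P_2)^nJ_1g_0=U^ng_0$, so the orbit of $J_1g_0$ does not converge weakly.
\end{proof}

\begin{remark}
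In the last construction one may instead let $U$ be multiplication by $\exp(it)$ in
$L^2(0,\eta)$. Then $U^n\to0$ weakly. We obtain a norm with the same properties for
which $(P_1P_2)^n$ converges to $0$ weakly but not strongly.
\end{remark}

\begin{remark}
Fix a reflexive space $X$ and an integer $d\ge1$. Then \emph{the iterates of all
averaged products of period $d$ converge strongly in $X$ if and only if
$\Lambda(X)\cap\T_d=\{1\}$.} Sufficiency is part of Theorem \ref{thm:general}. If
$\ld\ne1$ lies in this intersection, take a product $R$ with eigenvalue $\ld$ from
Proposition \ref{prop:conv}. Then $(R+R^{d+1})/2$ has period $d$ by
\ref{num:words}, and it also has the eigenvalue $\ld$.
\end{remark}

For products, the number of factors corresponds exactly to the number of sides of
the polygons.

\begin{theorem}
\label{thm:N}
For a Banach space $X$ and $N\ge2$ the following are equivalent:
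\begin{itemize}
\item[(a)] $\tau_X(N,\ld)>0$ for all $\ld\in\T\setminus\{1\}$;
\item[(b)] in every space finitely representable in $X$, the iterates of every
product of $N$ orthoprojections converge strongly;
\item[(c)] $\|T^n-T^{n+1}\|\to0$ uniformly over all products $T$ of $N$
orthoprojections in $X$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (a). By Proposition \ref{prop:perm}, it also holds in every space $Y$
finitely representable in $X$, and in $Y=\ell^2(X)$. These spaces are reflexive by
\ref{num:basic}. By Theorem \ref{thm:spec}, a product $T$ of $N$ orthoprojections
in $Y$ is a contraction with $\sigma(T)\cap\T\subset\{1\}$. The proof of Theorem
\ref{thm:general} gives (b). The Katznelson--Tzafriri theorem \cite{KT} states that
$\|T^n-T^{n+1}\|\to0$ for such a contraction. Applying it in $\ell^2(X)$ to the
direct sum of an arbitrary sequence of products in $X$, we get (c).

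Now let $\tau_X(N,\ld)=0$ for some $\ld\ne1$. By \ref{num:basic} and Proposition
\ref{prop:conv}, assertion (b) fails in $X_{\mathcal U}$. With $T_k$ and $z_k$ as
in that proposition, we have
$$\lim_{k\to\infty}\|(T_k^n-T_k^{n+1})z_k\|=|1-\ld|$$
for every $n$. So (c) fails too.
\end{proof}

\section{Appendix: the rate for a nonzero period}

When the period is not zero, there is an estimate that does not depend on the
space. Its proof is an operator version of the coupling argument commonly used for
zero-two laws.

\begin{theorem}
Let $T$ be the averaged product \eqref{eq:T} in an arbitrary Banach space. Suppose
that the erased projections, if any, satisfy \eqref{D}, and that $d=d(W')\ge1$.
Then
$$\|T^n-T^{n+d}\|\le Kn^{-1/2}\qquad(n\ge1),$$
where $K$ depends only on $W$, the weights, the erased letters and their constants
in \eqref{D}.
\end{theorem}

\begin{proof}
Write each erased projection as a convex combination of $I$ and a contraction, and
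expand. This represents $T$ as a convex combination of contractions in which every
$P_w$, $w\in W'$, has positive weight. Choose $m$ and
$s\in(W')^m\cap(W')^{m+d}$, and put $A=P_s$. Then
$$T^m=cA+(1-c)B,\qquad T^{m+d}=cA+(1-c)C,$$
where $B$ and $C$ are contractions and $c\in(0,1/2]$ depends only on the stated
data. For $n\ge m+d$ we have $2T^n=T^mT^{n-m}+T^{m+d}T^{n-m-d}$. Hence, for
$n,l\ge m+d$,
\begin{align*}
2(T^n-T^l)={}&cA(T^{n-m}-T^{l-m-d})+cA(T^{n-m-d}-T^{l-m})\\
&+(1-c)B(T^{n-m}-T^{l-m})\\
&+(1-c)C(T^{n-m-d}-T^{l-m-d}).
\end{align*}
For $j,k\ge0$ put $u_k(j)=\sup_{n\ge k(m+d)}\|T^n-T^{n+jd}\|$. Then $u_k(0)=0$,
$u_0(j)\le2$, and
$$u_{k+1}(j)\le\tfrac c2u_k(j-1)+\tfrac c2u_k(j+1)+(1-c)u_k(j)\qquad(j\ge1).$$

Let $Z_k$ be a sum of $k$ independent variables taking the values $-1,0,1$ with
probabilities $c/2,1-c,c/2$. The numbers $v_k(j)=2\,\mathbb P(-j<Z_k\le j)$ satisfy
the same recurrence with equality. Also $v_k(0)=0$, and $v_0(j)=2$ for $j\ge1$. By
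induction, $u_k\le v_k$. Fourier inversion and the inequality
$1-\cos t\ge2t^2/\pi^2$ for $|t|\le\pi$ now give, for $k\ge1$,
$$u_k(1)\le2\,\mathbb P(Z_k\in\{0,1\})
\le\frac2\pi\int_{-\pi}^{\pi}(1-c+c\cos t)^k\,dt
\le\Big(\frac{2\pi}{ck}\Big)^{1/2}.$$
For $n\ge m+d$ take $k$ to be the integer part of $n/(m+d)$. For smaller $n$ use
the trivial bound $2$.
\end{proof}

\begin{example}
Let $V$ be a contraction in a space $Y$. In $Y\oplus_1Y$ consider the
orthoprojections
$$P_1(u,v)=(u+Vv,0),\qquad P_2(u,v)=(0,v+Vu).$$
The operator $T=(P_1+P_2)/2$ has period $1$. It acts on the diagonal $\{(u,u)\}$ as
$R=(I+V)/2$.

If $V$ is the shift in $Y=\ell^2(\Z)$, then
$$\|T^n-T^{n+1}\|\ge\|R^n-R^{n+1}\|=\max_t|\cos^nt\,\sin t|,$$
and the maximum has exact order $n^{-1/2}$. So the exponent $1/2$ cannot be
improved, even for spaces isomorphic to a Hilbert space.

If $V$ is the shift in $Y=\ell^1(\Z)$, then the images of a basis vector under
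$R^n$ have norm $1$ and tend to $0$ coordinatewise. Hence $T^n$ does not converge
strongly, and reflexivity cannot be omitted from case (ii) of the Main Theorem.
\end{example}

\end{document}
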